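# The replicator equation on arbitrary reversible graphs: error bounds, fluctuations, and the sharp selection window

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y.-T. Chen proved that strategy densities in death–birth evolutionary games converge to a replicator equation. His theorem needs a nearly uniform stationary law, and selection survives in his limit only on transient spatial structures. We remove both restrictions, with a non-asymptotic error bound whose constant does not depend on the structure. We prove a central limit theorem for the densities themselves. On transitive structures we find the exact range of selection strengths for the replicator limit. On recurrent ones, including the two-dimensional torus, the limit is an explicit zero-sum game. Finally, we show that on random regular graphs the Ohtsuki–Nowak equation is the correct limit if and only if the game is additive.

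## 1. The model and previous results

Let $V$ be a set of $N$ sites. Let $q$ be an irreducible kernel on $V$ with $q(x,x)=0$, reversible with respect to the probability $\pi$. Let $S$ be a finite set of strategies and $\Pi$ a real payoff matrix, with $\|\Pi\|=\max|\Pi_{ij}|$. Fix a selection strength $0\le w\le 1/(2+2\|\Pi\|)$. For $\xi\in S^V$ put
$$\phi_y=\sum_zq(y,z)\Pi_{\xi(y)\xi(z)},\qquad \bar\phi_x=\sum_yq(x,y)\phi_y,\qquad q^w(x,y,\xi)=q(x,y)\frac{1-w+w\phi_y}{1-w+w\bar\phi_x}.$$
In the process $\xi_t$, site $x$ copies site $y$ at rate $q^w(x,y,\xi)$ and mutates to $i$ at rate $\mu_i$. Write $|\mu|=\sum_i\mu_i$.

The density of strategy $i$ is $p_i(\xi)=\pi\{x:\xi(x)=i\}$. The replicator field of a matrix $A$ is
$$R_A(X)_i=X_i\big((AX)_i-X\cdot AX\big).$$
Let $\rho$ be the inverse spectral gap of $q$, let $\gamma$ be the mean meeting time of two independent stationary rate-one $q$-walks, and let $\nu=\sum_x\pi(x)^2$.

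**Previous results.** Ohtsuki and Nowak [10] derived a replicator equation on regular graphs by the non-rigorous pair approximation. Cox, Durrett and Perkins [6] proved reaction–diffusion limits on $\mathbb Z^d$, $d\ge3$. On tori with $d\ge3$, Cox and Durrett [5] proved an ODE limit for $N^{-1}\ll w\ll N^{-2/d}$ and a PDE limit for $w\gg N^{-2/d}$. Chen [2] obtained diffusion limits for $w=O(1/N)$. Work on $\mathbb Z^2$, such as [7], treats low-density limits and long-time behaviour.

To my knowledge, the best result for general structures is Chen's [3, Theorem 2.2]. Under mixing conditions, it gives convergence of $p(\xi_{\theta t})$ to a replicator equation for time scales $\rho\ll\theta\ll\gamma$. It has five limitations.

1. $N\pi(x)$ must be bounded above and away from zero. This excludes heavy-tailed degrees.
2. $w\theta$ must be bounded, so selection vanishes in the limit unless $\gamma=O(N)$. The two-dimensional torus is singled out in [3] as a case where selection vanishes.
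3. There is no rate of convergence.
4. The Gaussian limit concerns only the martingale part of the density.
5. For general payoffs, it does not decide whether the limit on random regular graphs is the equation of [10].

Theorem 1 removes the first three limitations, Theorem 2 the fourth, and Theorem 4 the fifth. Theorem 3 shows that our range of $w$ is sharp for all transitive kernels.

## 2. Results

Let $U_0,\dots,U_3$ be a stationary discrete-time $q$-chain. Start coalescing rate-one $q$-walks $B^0,\dots,B^3$ at these points. Define
$$\kappa_\ell(t)=\mathbb P(B^0_t\ne B^\ell_t),\qquad \kappa_*(t)=\mathbb P(B^0_t,B^2_t,B^3_t\text{ are distinct}).$$
By stationarity, $\kappa_\ell\le\ell\kappa_1$ and $\kappa_*\le\kappa_1$. Let $A_t$ be the event that the four walks have not all coalesced by time $t$. Set
$$\chi(t)=\max_{a,x}\max\big\{\mathbb P(A_t\mid B^a_0=x),\ \mathbb P(A_t\mid B^a_t=x)\big\},\qquad \beta=\frac1\rho\int_0^\rho\chi(t)\,dt .$$
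Always $\beta\le1$. We will see that $\beta\le3N/\gamma$ for transitive kernels.

Given a time scale $\theta\ge e\rho$, put
$$u=\rho\log(\theta/\rho)\in[\rho,\theta],\qquad \varepsilon=w\beta u .$$
A $\kappa$ written without an argument is evaluated at time $2u$. Define
$$\Lambda_{ij}=\tfrac12(\Pi_{ij}+\Pi_{ji}-\Pi_{ii}-\Pi_{jj}),$$
$$\Gamma_{ij}=\frac{\kappa_2+\kappa_3-\kappa_1}2(\Pi_{ii}-\Pi_{jj})+\frac{\kappa_2-\kappa_3+\kappa_1}2(\Pi_{ij}-\Pi_{ji})+\kappa_*\Lambda_{ij},$$
$$F(X)=w\theta R_\Gamma(X)+\theta(\mu-|\mu|X).$$
The game is called *additive* if $\Lambda=0$. Let $X_t$ solve $\dot X=F(X)$ with $X_0=p(\xi_0)$.

**Theorem 1 (all reversible kernels).** For $K,T\ge1$ there is $C=C(\Pi,K,T)$ with the following property. If $e\rho\le\theta\le\gamma$, $w\theta\kappa_1\le K$ and $\theta|\mu|\le K$, then for every initial configuration
$$\mathbb E\sup_{t\le T}|p(\xi_{\theta t})-X_t|\le C\big(\varepsilon+\sqrt{\theta/\gamma}\big).\tag{1}$$
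In particular, if $\theta=1/w$, $16\nu\le w\le1/(e\rho)$ and $|\mu|\le Kw$, the error is at most
$$C\Big(w\rho\log\frac1{w\rho}+\sqrt{\nu/w}\Big).\tag{2}$$

So on every family of graphs with bounded $\rho$, whatever the degrees, the replicator equation holds for $\nu\ll w\ll1$. Selection survives in this limit, because $\kappa_1$ and $\kappa_2$ stay bounded away from zero by (6) and (7) below.

Chen's hypotheses imply $w\theta=O(1)$ and $\rho\ll\theta\ll\gamma$, so the right side of (1) tends to zero under them. His coefficients come from the same coalescence probabilities, evaluated at another intermediate time. By Lemma 2 this does not change the limit.

For the fluctuations, let $M$ be the martingale part of $p(\xi_t)$, and put $\Sigma(X)=\operatorname{diag}(X)-XX^{\mathsf T}$. We consider sequences of models and usually suppress the index $n$.

**Theorem 2 (fluctuations).** Suppose the hypotheses of (1) hold with fixed $K$, that $\rho\ll\theta\ll\gamma$, and that $\varepsilon\to0$. Suppose the initial configurations are deterministic, $p(\xi_0)$ converges, and $F\to F_\infty$ coefficientwise. Let $X^\infty$ be the limit of $X$. Let $W$ be the continuous centred Gaussian martingale with covariance $\int_0^t\Sigma(X^\infty_r)\,dr$, and let $Z$ solve
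$$Z_t=\int_0^tDF_\infty(X_r^\infty)Z_r\,dr+W_t.$$
The following limits hold in distribution in Skorokhod space.

(a) $\sqrt{\gamma/\theta}\,M_{\theta t}\Rightarrow W_t$, provided that
$$(w\beta+\theta^{-1})\,\rho\log(2+\beta\gamma\pi_{\max})\to0.\tag{3}$$

(b) If (3) holds and $\varepsilon\ll\sqrt{\theta/\gamma}$, then $\sqrt{\gamma/\theta}\,\big(p(\xi_{\theta t})-X_t\big)\Rightarrow Z_t$.

(c) If $w\theta$ and $\gamma\pi_{\max}$ are bounded, then $\sqrt{\gamma/\theta}\,\big(p(\xi_{\theta t})-\mathbb Ep(\xi_{\theta t})\big)\Rightarrow Z_t$.

Part (c) covers the whole parameter range in which Chen's limit has a selection term.

Call $q$ *transitive* if its automorphism group acts transitively on $V$. Define the antisymmetric matrix
$$\Pi^\alpha_{ij}=\frac{1+\alpha}2(\Pi_{ii}-\Pi_{jj})+\frac{1-\alpha}2(\Pi_{ij}-\Pi_{ji}).$$

**Theorem 3 (the sharp window).** Consider transitive kernels with $N\to\infty$ and $w\to0$. Put $\alpha=q^2(x,x)$.

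(a) Suppose that
$$\frac1N\ll w\ll\frac{\gamma}{N\rho}.\tag{4}$$
Take $\theta=2\gamma/(Nw)$ and $\theta|\mu|=O(1)$. Then (1) applies, its right side tends to zero, and (3) holds. Moreover
$$w\theta\Gamma=\Pi^\alpha+w\theta\kappa_*\Lambda+o(1),\qquad w\theta\kappa_*=O\big(\sqrt{N/\gamma}\big).$$
In particular, in the recurrent case $\gamma/N\to\infty$, the effective game is the zero-sum game $\Pi^\alpha$.

(b) Conversely, let $S=\{0,1\}$, $\Pi_{ij}=i$ and $\mu=0$. Let $\Phi_t$ be the flow of $\dot x=x(1-x)$, which is the limit given by (a). Suppose that for some time scales $\theta$,
$$\max_\xi\mathbb E_\xi\sup_{t\le1}|p_1(\xi_{\theta t})-\Phi_t(p_1(\xi))|\to0.$$
Then (4) holds.

On tori with $d\ge3$, (4) is the window of [5]. On the two-dimensional torus, $\rho\asymp N$ and $\gamma\asymp N\log N$. The window there is $1/N\ll w\ll(\log N)/N$, the time scale is of order $w^{-1}\log N$, and the limiting game is
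$$\tfrac58(\Pi_{ii}-\Pi_{jj})+\tfrac38(\Pi_{ij}-\Pi_{ji}).$$
Sharpness refers to arbitrary initial configurations, as in [3]. Special initial laws may allow a larger window.

For $k$-regular graphs, the Ohtsuki–Nowak equation is the replicator equation of the matrix
$$c_k^{\rm ON}\Big(\Pi_{ij}+\frac{(k+1)(\Pi_{ii}-\Pi_{jj})+\Pi_{ij}-\Pi_{ji}}{(k+1)(k-2)}\Big),\qquad c^{\rm ON}_k=\frac{(k+1)(k-2)^2}{k^2(k-1)}.$$
The prefactor fixes the time unit. Adding a constant to a column does not change a replicator field, and $\Pi_{ij}=\Pi^0_{ij}+\Lambda_{ij}+\Pi_{jj}$. So this is also the replicator equation of $\frac{k-2}{k-1}\Pi^{1/k}+c_k^{\rm ON}\Lambda$.

**Theorem 4 (the Ohtsuki–Nowak equation).** Fix $k\ge3$. Take simple random walks on simple $k$-regular graphs that have bounded $\rho$ and converge locally to the $k$-regular tree. Let $1/N\ll w\ll1$, $\theta=1/w$ and $\mu=0$. Then the error in (1) tends to zero, and
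$$\Gamma\to\frac{k-2}{k-1}\Pi^{1/k}+c_k\Lambda,\qquad\text{where } c_k<c_k^{\rm ON}.$$
Here $c_k$ is the probability that $B^0,B^2,B^3$ remain distinct forever on the tree. The limit equals the Ohtsuki–Nowak equation if and only if the game is additive.

Random $k$-regular graphs satisfy these hypotheses in probability; see [3, Section 6.2].

**Method and credit.** The use of Duhamel's formula and coalescing walks for this model follows [3, 4]. We combine it with the classical perturbed test function method (see [8]). Three further ingredients give the improvements.

- Lemma 2 controls late coalescence with no assumption on $\pi$.
- Lemmas 3 and 4 bound the effect of selection by the current density of disagreeing neighbours. This allows $w\theta\to\infty$.
- Lemma 5 turns a uniform law of large numbers into a gradient estimate, which gives Theorem 2(c).

## 3. Coalescing walks

Write $P_t=e^{t(q-I)}$. Let $\tau_{xy}$ be the meeting time of walks from $x$ and $y$, and set
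$$\delta(t)=\sum_{x,y}\pi(x)\pi(y)\mathbb P(\tau_{xy}\le t),\qquad s_x(t)=\sum_yq(x,y)\mathbb P(\tau_{xy}>t)\le\chi(t).$$

We use the Aldous–Brown inequality [1, Proposition 3.23]. For a stationary finite reversible chain with relaxation time $\rho$, the hitting time $\tau$ of a nonempty proper subset satisfies
$$\sup_t\big|\mathbb P(\tau>t)-e^{-t/\mathbb E\tau}\big|\le\rho/\mathbb E\tau .$$
The identities in part (a) below are known [3, 4].

**Lemma 1.**

(a) $\delta'(t)=2\sum_x\pi(x)^2s_x(t)$, and for $\ell=1,2$,
$$\kappa_\ell'(t)=2\kappa_{\ell+1}(t)-2\kappa_\ell(t)-2\sum_x\pi(x)q^\ell(x,x)s_x(t).$$

(b) $\delta$ is concave, $\delta(t)\le(t+\rho)/\gamma$, and $1/16\le\gamma\nu\le\rho$. If $\rho\ll t\ll\gamma$, then $\gamma\delta'(t)\to1$.

(c) For $t\ge\rho$, we have $\chi(t)\le\beta$ and $\int_0^t\chi\le\beta t$. Also $w\le4\varepsilon$.

*Proof.* (a) Let $g_t(x,y)=\mathbb P(\tau_{xy}>t)$, and let $Q$ generate two independent walks. The backward equation is $\partial_tg_t=Qg_t-2\mathbf 1_{x=y}s_x(t)$. Sum it against $\pi(x)\pi(y)$, and against $\pi(x)q^\ell(x,y)$ using reversibility.

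(b) Concavity follows from (a). The pair chain has relaxation time $\rho$, so $|\delta(t)-1+e^{-t/\gamma}|\le\rho/\gamma$. This gives the upper bounds, since $\nu=\delta(0)$.

It also gives $\delta(t)\sim t/\gamma$ for $\rho\ll t\ll\gamma$. The claim about $\delta'$ then follows from $\delta(2t)-\delta(t)\le t\delta'(t)\le\delta(t)$.

As $q(x,x)=0$, stationarity gives $\pi(x)\le1-\pi(x)$, so $\nu\le1/2$. By (a), $1-\delta(t)\ge\frac12-2\nu t$. Integrating over $[0,1/(4\nu)]$ gives $\gamma\ge1/(16\nu)$.

(c) The events $A_t$ decrease, and
$$\mathbb P(A_{t+r},B^a_{t+r}=x)\le\sum_z\mathbb P(A_t,B^a_t=z)P_r(z,x)\le\chi(t)\pi(x).$$
So $\chi$ is nonincreasing, which gives the first two claims. Finally, $\chi(t)\ge e^{-2t}$ and $\rho\ge1/2$, so $\beta u\ge\beta\rho\ge1/4$. ∎

Let $\mathcal P_t$ be the partition of $\{0,1,2,3\}$ recording which walks have coalesced by time $t$.

**Lemma 2.** For $r\ge\rho$ and $t\ge0$,
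$$\mathbb P(\mathcal P_{2r}\ne\mathcal P_{2r+t})\le6\beta\big(\delta(t)+e^{-2r/\rho}\big).$$

*Proof.* Put independent fair signs on $V$, and run coalescing walks from all sites for time $t$. Let $\eta(x)$ be the sign at the endpoint of the walk from $x$. Then
$$\mathbb E[\eta(x)\eta(y)]=\mathbb P(\tau_{xy}\le t),\qquad \mathbb E[\pi(\eta)^2]=\delta(t).$$
Fix one of the six pairs $a,b$. Let $m(x,y)=\mathbb P(B^a_r=x,B^b_r=y)\mathbf 1_{x\ne y}$. Both marginals of $m$ are at most $\beta\pi$, by Lemma 1(c).

Ignoring meetings during $(r,2r]$, the probability that this pair first meets in $(2r,2r+t]$ is at most
$$\mathbb E\sum_{x,y}m(x,y)P_r\eta(x)P_r\eta(y)\le\beta\,\mathbb E\|P_r\eta\|_{L^2(\pi)}^2\le\beta\big(\delta(t)+e^{-2r/\rho}\big).$$
The first inequality is Cauchy–Schwarz, and the second uses the spectral gap. ∎

Suppose $e\rho\le\theta\le\gamma$. Since $e^{-u/\rho}=\rho/\theta$, Lemmas 1(b) and 2 give
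$$\mathbb P(\mathcal P_{2u}\ne\mathcal P_{3u})\le C\beta u/\theta.\tag{5}$$
Integrate the second identity of Lemma 1(a) over $[2u,3u]$, divide by $2u\ge1$, and use (5). This gives
$$\kappa_2=\kappa_1+O(\beta u/\theta),\qquad \kappa_3=(1+\alpha)\kappa_1+O(\beta u/\theta),\tag{6}$$
where the second relation assumes that $q^2(x,x)=\alpha$ for all $x$. Also, with $\eta$ as in the proof above, the Poincaré inequality gives
$$\kappa_1(t)=\mathbb E\langle\eta,(I-q)\eta\rangle_\pi\ge(1-\delta(t))/\rho.\tag{7}$$

## 4. Proof of Theorem 1

Constants in this section depend only on $\Pi,K,T$. We may assume that $\varepsilon$ is smaller than any given such constant, since otherwise (1) is trivial.

Let $L$ be the generator of $\xi_t$. Let $L_0$ be the voter model generator, obtained by setting $w=0$ and $\mu=0$. Put $h_i(x)=\mathbf 1_{\xi(x)=i}$ and
$$d_x(\xi)=\sum_yq(x,y)\mathbf 1_{\xi(x)\ne\xi(y)},\qquad \mathcal E=\sum_x\pi(x)d_x,\qquad \mathcal N=\sum_x\pi(x)^2d_x.$$
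For a function $H$ on $S^V$, let $\Delta_xH$ be the largest change in $H$ caused by changing site $x$. Let $M^H_t=H(\xi_t)-H(\xi_0)-\int_0^tLH(\xi_r)\,dr$.

We have
$$q^w(x,y,\xi)-q(x,y)=wq(x,y)\frac{\phi_y-\bar\phi_x}{1-w+w\bar\phi_x}.\tag{8}$$
The denominator is at least $1/2$, and copying an equal type changes nothing. Hence
$$|(L-L_0)H|\le\sum_x(Cwd_x+|\mu|)\Delta_xH,\qquad \frac{d\langle M^H\rangle}{dt}\le C\sum_x(d_x+|\mu|)(\Delta_xH)^2.\tag{9}$$
We also use Duhamel's formula
$$e^{tL}H=e^{tL_0}H+\int_0^te^{(t-r)L}(L-L_0)e^{rL_0}H\,dr.\tag{10}$$
Finally, recall voter model duality. Under $L_0$, the types at time $t$ are distributed as the initial types at the endpoints of coalescing walks run for time $t$.

**Lemma 3.** For every initial configuration and every site $x$,
$$\mathbb E\int_0^{\theta T}d_x(\xi_r)\,dr\le C\beta\theta,\qquad \mathbb E\int_0^{\theta T}\mathcal N(\xi_r)\,dr\le C\theta/\gamma.$$
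If $\Delta_xH\le\pi(x)$ for all $x$, then $\mathbb E\sup_{t\le\theta T}|M^H_t|^2\le C\theta/\gamma$.

*Proof.* By duality, $e^{rL_0}d_x\le s_x(r)$ and $\sum_z\Delta_ze^{rL_0}d_x\le2s_x(r)$. Let
$$J_x=\max_\xi\mathbb E_\xi\int_0^ud_x(\xi_r)\,dr,\qquad J=\max_xJ_x.$$
Integrate (10) over $t\in[0,u]$ and use (9). This gives
$$J_x\le(1+CwJ+2|\mu|u)\int_0^us_x(r)\,dr.$$
Since $|\mu|u\le K$ and $\int_0^us_x\le\beta u$, we get $J\le C\beta u+C\varepsilon J$. Thus $J\le C\beta u$. Substituting back gives $J_x\le C\int_0^us_x$.

By Lemma 1, $\sum_x\pi(x)^2J_x\le C\delta(u)\le Cu/\gamma$. Cover $[0,\theta T]$ by at most $(T+1)\theta/u$ intervals of length $u$. The Markov property then gives the first two bounds.

The last bound follows from (9), Doob's inequality, and $|\mu|\theta\nu\le K\rho/\gamma$. ∎

A *local observable* is a function $f(\xi)=\mathbb E\psi(\xi(U_0),\dots,\xi(U_3))$, where $|\psi|\le C$ and $\psi(i,i,i,i)=0$ for all $i$. Duality gives $e^{rL_0}f(\xi)=\mathbb E[\psi(\xi(B^0_r),\dots,\xi(B^3_r));A_r]$. Therefore
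$$|e^{rL_0}f|\le C\chi(r),\qquad \Delta_xe^{rL_0}f\le C\chi(r)\pi(x).\tag{11}$$
For a probability vector $X$, let $\bar f(X)$ be the mean of $\psi$ when the blocks of $\mathcal P_{2u}$ receive independent types with law $X$.

**Lemma 4.** For a local observable $f$, put $G=w\int_0^{3u}e^{rL_0}f\,dr$. Then $|G|\le C\varepsilon$, $\Delta_xG\le C\varepsilon\pi(x)$, and
$$|wf-w\bar f(p)+LG|\le C\varepsilon(\theta^{-1}+w\mathcal E).\tag{12}$$

*Proof.* The first two bounds follow from (11) and Lemma 1(c). By (9), they imply $|(L-L_0)G|\le C\varepsilon(w\mathcal E+\theta^{-1})$. Since $L_0G=we^{3uL_0}f-wf$, it remains to show
$$|e^{3uL_0}f-\bar f(p)|\le C\beta u/\theta.$$

In the duality formula for $e^{3uL_0}f$, let the blocks of $\mathcal P_{2u}$ move independently during $[2u,3u]$. By (5), this changes the expectation by at most $C\beta u/\theta$.

Given the state at time $2u$, the blocks now receive independent types. A block located at $z$ receives a type with law $(P_uh_i(z))_i$. Replacing these laws by $p(\xi)$ costs at most
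$$C\sum_{a,i}\mathbb E\big[|P_uh_i(B^a_{2u})-p_i|;A_{2u}\big]\le C\beta\sum_i\|P_uh_i-p_i\|_{L^1(\pi)}\le C\beta e^{-u/\rho}.$$
Finally, $e^{-u/\rho}\le u/\theta$. ∎

First take $f=\mathcal E$, for which $\bar f\le\kappa_1$. Integrating (12) and taking expectations gives
$$\mathbb E\int_0^{\theta T}w\mathcal E(\xi_r)\,dr\le KT+C\varepsilon+C\varepsilon\,\mathbb E\int_0^{\theta T}w\mathcal E(\xi_r)\,dr .$$
As $\varepsilon$ is small,
$$\mathbb E\int_0^{\theta T}w\mathcal E(\xi_r)\,dr\le C.\tag{13}$$

Next we compute the drift. Since $L_0p=0$, (8) gives
$$Lp_i=wD_i+O(w^2\mathcal E)+\mu_i-|\mu|p_i,\tag{14}$$
where
$$D_i=\sum_{x,y}\pi(x)q(x,y)(\phi_y-\bar\phi_x)(h_i(y)-h_i(x))=\mathbb E\big[(h_i(U_2)-h_i(U_0))\Pi_{\xi(U_2)\xi(U_3)}\big].$$
The last equality uses $\sum_yq(x,y)(\phi_y-\bar\phi_x)=0$ and reversibility. So $D_i$ is a local observable.

Let $a$ and $b$ be the probabilities that $\mathcal P_{2u}$ restricts on $\{0,2,3\}$ to $\{0\},\{2,3\}$ and to $\{0,3\},\{2\}$, respectively. Partitions joining $0$ and $2$ contribute nothing, so
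$$\bar D_i(X)=aX_i\sum_j(\Pi_{ii}-\Pi_{jj})X_j+bX_i\sum_j(\Pi_{ij}-\Pi_{ji})X_j+\kappa_*R_\Pi(X)_i.$$
We have $a+b+\kappa_*=\kappa_2$, $a-b=\kappa_3-\kappa_1$, and $R_\Pi=R_{\Pi^0}+R_\Lambda$. Hence $\bar D=R_\Gamma$.

Apply Lemma 4 to each $D_i$, and integrate (14) in time. The remainders have expected total size at most $C\varepsilon$, by (13) and $w\le4\varepsilon$. The term
$$\int_0^tLG(\xi_r)\,dr=G(\xi_t)-G(\xi_0)-M^G_t$$
has expected supremum at most $C\varepsilon$ on $[0,\theta T]$, by Lemmas 3 and 4. Thus
$$\mathbb E\sup_{t\le T}\Big|p(\xi_{\theta t})-p(\xi_0)-\int_0^tF(p(\xi_{\theta r}))\,dr-M_{\theta t}\Big|\le C\varepsilon.\tag{15}$$

Lemma 3 gives $\mathbb E\sup_{t\le T}|M_{\theta t}|\le C\sqrt{\theta/\gamma}$. The flow of $F$ preserves the simplex. On the simplex $F$ is $C$-Lipschitz, because $|\Gamma_{ij}|\le C\kappa_1$. Gronwall's lemma now proves (1). The bound (2) follows from $\beta,\kappa_1\le1$ and $\gamma\ge1/(16\nu)$. ∎

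## 5. Proof of Theorem 2

Put $W^n_t=\sqrt{\gamma/\theta}\,M_{\theta t}$. Note that $w\le4\varepsilon\to0$.

### Part (a)

The jumps of $W^n$ are at most $C\sqrt{\gamma\nu/\theta}\le C\sqrt{\rho/\theta}$, which tends to zero. By the martingale central limit theorem [8, Theorem 7.1.4], it suffices to prove that $\langle W^n\rangle_t\to\int_0^t\Sigma(X_r^\infty)\,dr$ in probability.

Fix $i,j$ and put
$$g=\sum_{x,y}\pi(x)^2q(x,y)(h_i(y)-h_i(x))(h_j(y)-h_j(x)).$$
Then $|g|\le\mathcal N$ and $d\langle M_i,M_j\rangle/dt=g+O(w\mathcal N+|\mu|\nu)$. By Lemma 3, the error term contributes $O(w+\rho/\theta)$ in mean to $\langle W^n\rangle$.

By (3), we can choose $v=\omega\rho\log(2+\beta\gamma\pi_{\max})$ with $\omega\to\infty$ so slowly that $w\beta v\to0$ and $v/\theta\to0$. Then $\rho\ll v\ll\gamma$ and $\beta\gamma\pi_{\max}e^{-v/\rho}\to0$.

Start two walks from the measure $\pi(x)^2q(x,y)$, and kill them when they meet. At time $r$ the surviving measure has mass $\delta'(r)/2$, and its marginals are at most $\pi_{\max}\chi(r)\pi$. As in Lemma 4, let the walks move independently on $[v,2v]$, and then replace their type laws by $p$. This gives
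$$|e^{2vL_0}g-\delta'(v)\Sigma_{ij}(p)|\le C\big(\delta'(v)-\delta'(2v)\big)+C\beta\pi_{\max}e^{-v/\rho}.$$
By Lemma 1(b), $\gamma e^{2vL_0}g-\Sigma_{ij}(p)\to0$ uniformly in $\xi$.

Now let $H=\int_0^{2v}e^{rL_0}g\,dr$, so that
$$g=e^{2vL_0}g-LH+(L-L_0)H.$$
By duality, $\|H\|_\infty+\sum_x\Delta_xH\le C\delta(2v)\le Cv/\gamma$. Hence (9) and Lemma 3 give
$$\mathbb E\int_0^{\theta T}|(L-L_0)H|(\xi_r)\,dr\le C\frac v\gamma(w\beta\theta+1)=o(\theta/\gamma).$$
Since $|L_0H|\le C/\gamma+\mathcal N$, we also have $\mathbb E\int_0^{\theta T}|LH|(\xi_r)\,dr\le C\theta/\gamma$. The identity $d\langle M^H\rangle/dt=L(H^2)-2H\,LH$ therefore yields
$$\mathbb E\langle M^H\rangle_{\theta T}\le\|H\|_\infty^2+C\|H\|_\infty\,\theta/\gamma=o(\theta^2/\gamma^2).$$
So $\int_0^{\theta t}LH(\xi_r)\,dr$ is $o(\theta/\gamma)$ in $L^1$. It follows that
$$\frac\gamma\theta\int_0^{\theta t}g(\xi_r)\,dr-\int_0^t\Sigma_{ij}(p(\xi_{\theta r}))\,dr\to0\quad\text{in }L^1.$$
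Theorem 1 completes the proof.

### Part (b)

Let $Y^n_t=\sqrt{\gamma/\theta}\,(p(\xi_{\theta t})-X_t)$. By (1), $\sup_{t\le T}|Y^n_t|$ is bounded in $L^1$. By (15) and Taylor's formula,
$$Y^n_t-\int_0^tDF_\infty(X^\infty_r)Y^n_r\,dr-W^n_t\to0$$
uniformly on $[0,T]$, in probability. The solution of this linear integral equation depends continuously on its forcing term. So (b) follows from (a).

### Part (c)

Constants may now also depend on the bounds for $w\theta$ and $\gamma\pi_{\max}$. Condition (3) holds, since $\rho/\theta\to0$.

Let $\Phi_t$ be the flow of $F$. Its first two derivatives on the simplex are bounded for $t\le T$. Let $\nabla_x^jH(\xi)$ be the change in $H$ when $\xi(x)$ is set to $j$.

**Lemma 5.** Let $t\le T$.

(i) If $\Delta_xH\le\pi(x)$ for all $x$, then $\Delta_xe^{\theta tL}H\le C\pi(x)$ for all $x$.

(ii) The function $H_t=e^{\theta tL}p_i-(\Phi_t\circ p)_i$ satisfies $\sum_{x,j}|\nabla^j_xH_t(\xi)|\le C\|H_t\|_\infty^{1/2}$ for every $\xi$.

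*Proof.* We use a branching dual, in the spirit of [6]. Each site $x$ updates at rate one by rejection sampling. In trial $l$, draw $y_l\sim q(x,\cdot)$, then $z_l\sim q(y_l,\cdot)$, and a uniform mark in $[0,1]$. Accept $y_l$ if the mark is at most
$$\frac{1-w+w\Pi_{\xi(y_l)\xi(z_l)}}{1-w+w\|\Pi\|}.$$
The first accepted site has law $q^w(x,\cdot,\xi)$.

Let $m+1$ be the first trial whose mark is at most $(1-w-w\|\Pi\|)/(1-w+w\|\Pi\|)$. That trial would be accepted in every configuration. So the update depends only on the types at $y_1,z_1,\dots,y_m,z_m,y_{m+1}$. The variable $m$ is independent of the sampled sites, and $\mathbb P(m\ge l)\le(Cw)^l$.

Trace these dependencies backwards from $(z,\theta t)$, continuing through mutations. This gives a random set $\mathcal D^z$. Given all update and mutation data, $\xi_{\theta t}(z)$ is a function of $\xi_0$ restricted to $\mathcal D^z$.

The set $\mathcal D^z$ is dominated by a branching random walk in which each particle is replaced, at rate one, by $2m+1$ particles placed as above. To couple them, let one particle at each occupied site follow the update data, and let the others evolve independently.

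Each displacement has kernel $q$ or $q^2$, and both preserve $\pi$. Also $\mathbb Em\le\mathbb Em^2\le Cw$. Write $\mathcal D=\mathcal D^z$ with $z$ drawn from $\pi$. The first and second moment equations of the branching walk give
$$\mathbb P(x\in\mathcal D)\le e^{Cw\theta t}\pi(x),\qquad \mathbb E|\mathcal D|^2\le e^{Cw\theta t}.$$
Part (i) follows, because $\Delta_xe^{\theta tL}H\le\sum_z\Delta_zH\,\mathbb P(x\in\mathcal D^z)$.

For (ii) we use a Landau–Kolmogorov interpolation. For $x\ne y$,
$$\|\nabla_x^j\nabla_y^jH_t\|_\infty\le2\mathbb P(x,y\in\mathcal D)+C\pi(x)\pi(y).$$
The sum of these bounds over $x\ne y$ is at most $C$.

Fix $\xi$, $j$ and a set $A\subset V$. Change each site of $A$ to type $j$ independently with probability $s$, and let $f(s)$ be the resulting mean of $H_t$. Then $f'(0)=\sum_{x\in A}\nabla^j_xH_t(\xi)$ and $|f''|\le C$. Hence
$$|f'(0)|\le2\|H_t\|_\infty/s+Cs\qquad(0<s\le1).$$
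Take $s=\|H_t\|_\infty^{1/2}$; the case $H_t=0$ is trivial. Apply the bound to $A=\{x:\nabla_x^jH_t(\xi)>0\}$ and to its complement. ∎

Let $\hat N^{x,j}$ be the compensated process counting changes of site $x$ to type $j$. These martingales are orthogonal, and the intensities are at most $1+K$. For any $H$, the martingale $r\mapsto e^{(\theta t-r)L}H(\xi_r)$ gives
$$H(\xi_{\theta t})-\mathbb EH(\xi_{\theta t})=\sum_{x,j}\int_0^{\theta t}\nabla_x^je^{(\theta t-r)L}H(\xi_{r-})\,d\hat N^{x,j}_r.\tag{16}$$
Define
$$Z^n_t=\sqrt{\gamma/\theta}\,\big(p(\xi_{\theta t})-\mathbb Ep(\xi_{\theta t})\big),\qquad \tilde Z^n_t=\int_0^tD\Phi_{t-r}(X_r)\,dW^n_r .$$

*Finite-dimensional distributions.* Theorem 1 is uniform in the initial configuration, so $\sup_{t\le T}\|H_t\|_\infty\to0$. Lemma 5(i) gives $|\nabla^j_xH_t|\le C\pi_{\max}$. With Lemma 5(ii), this yields $\sum_{x,j}|\nabla_x^jH_t|^2=o(\pi_{\max})$, uniformly in $t$ and $\xi$. Also
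$$\nabla_x^j(\Phi_t\circ p)=D\Phi_t(p)\nabla_x^jp+O(\pi(x)^2).$$
Taking $H=p$ in (16) and using the $L^2$ isometry, we get
$$\mathbb E|Z^n_t-\tilde Z^n_t|^2\le o(\gamma\pi_{\max})+C\gamma\nu\Big(\pi_{\max}^2+\mathbb E\sup_{r\le T}|p(\xi_{\theta r})-X_r|^2\Big).$$
This tends to zero, since $\gamma\nu\le\gamma\pi_{\max}\le C$ and $\gamma\to\infty$.

By variation of constants, $\tilde Z^n_t=\int_0^tDF(X_r)\tilde Z^n_r\,dr+W^n_t$. So $\tilde Z^n\Rightarrow Z$ by (a), and the finite-dimensional distributions of $Z^n$ converge to those of $Z$.

*Tightness.* Put $b=\theta Lp$. We have $\Delta_z\phi_y\le C(\mathbf 1_{y=z}+q(y,z))$. Together with (8), stationarity and $w\theta\le C$, this gives $\Delta_zb\le C\pi(z)$. By (16) and Lemma 5(i), each coordinate of $b(\xi_{\theta r})$ has variance at most $C\theta\nu$. Now
$$Z^n_t-W^n_t=\sqrt{\gamma/\theta}\int_0^t\big(b(\xi_{\theta r})-\mathbb Eb(\xi_{\theta r})\big)\,dr.$$
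The increment of this process over $[t,t']$ therefore has second moment at most $C|t-t'|^2$. So the process is tight, by Kolmogorov's criterion. Since $W^n$ has a continuous limit, $Z^n$ is tight too. ∎

## 6. Proof of Theorem 3

For transitive kernels, $\pi$ is uniform and
$$\chi(t)=\mathbb P(A_t)\le3\kappa_1(t),\qquad \kappa_1(t)=\tfrac N2\delta'(t).\tag{17}$$

### Part (a)

Condition (4) says exactly that $\rho\ll\theta\ll\gamma$. Hence $\rho\ll u\ll\theta$. By (17) and Lemma 1(b),
$$\beta\le\frac{3N\delta(\rho)}{2\rho}\le\frac{3N}\gamma,\qquad \kappa_1\sim\frac N{2\gamma}=\frac1{w\theta}.$$
So Theorem 1 applies, with $\varepsilon\le6u/\theta\to0$. Condition (3) holds because $w\beta\le6/\theta$ and $\beta\gamma\pi_{\max}\le3$. The formula for $w\theta\Gamma$ follows from (6).

It remains to bound $\kappa_*$. Given $U_2$, the paths of three independent walks from $U_0,U_2,U_3$ are independent. The number $\kappa_*$ is the probability that no two of them meet by time $2u$.

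For independent $\omega_1,\omega_2,\omega_3$, two applications of Cauchy–Schwarz give the Loomis–Whitney inequality [9]:
$$\mathbb E\big[f(\omega_1,\omega_2)g(\omega_2,\omega_3)h(\omega_1,\omega_3)\big]\le\|f\|_2\|g\|_2\|h\|_2.$$
Apply it to the three non-meeting indicators. By transitivity, their conditional means do not depend on $U_2$. Hence
$$\kappa_*\le\sqrt{\kappa_1\kappa_2\kappa_3}\le\sqrt6\,\kappa_1^{3/2}.$$
This gives $w\theta\kappa_*=O(\sqrt{N/\gamma})$.

### Part (b)

Write $p=p_1$. Constants are now absolute. By (9), $|Lp|\le Cw\mathcal E$.

*Step 1: $Nw\to\infty$.* The density jumps by $\pm1/N$, at total rate at least $N\mathcal E/2$ for small $w$. We have $e^{-s}-1\ge-s+s^2/3$ for $|s|\le1$. So for $0<\lambda\le N$,
$$Le^{-\lambda p}\ge\lambda e^{-\lambda p}\,\mathcal E\Big(\frac\lambda{6N}-Cw\Big).$$
If $Nw$ were bounded along a subsequence, some fixed $\lambda$ would make $e^{-\lambda p(\xi_t)}$ a submartingale. Starting with $p\to1/2$, we would obtain $e^{-\lambda\Phi_1(1/2)}\ge e^{-\lambda/2}$, which is false.

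*Step 2: an upper bound on the time scale.* Put $I(t)=w\int_0^t\kappa_1(r)\,dr$, and let $\mathbb E^0$ refer to the voter model. By (9)–(11) and (17), for any initial law and local observable $f$,
$$\Big|\mathbb E\int_0^tf(\xi_r)\,dr-\mathbb E^0\int_0^tf(\xi_r)\,dr\Big|\le CI(t)\,\mathbb E\int_0^t\mathcal E(\xi_r)\,dr.\tag{18}$$
Hence, when $I(t)$ is below a small constant,
$$\mathbb E\int_0^tw\mathcal E(\xi_r)\,dr\le2\,\mathbb E^0\int_0^tw\mathcal E(\xi_r)\,dr\le2I(t).\tag{19}$$

Start from independent fair types. Then $\mathbb E^0D_1(\xi_r)=\kappa_2(r)/4$. By Lemma 1(a), $|\int_0^t(\kappa_2(r)-\kappa_1(r))\,dr|\le1/2$. Combining these facts with (14), (18) and (19), we find a constant $I_0\in(0,1)$ such that
$$\mathbb Ep(\xi_t)-\tfrac12\ge I(t)/8-Cw\qquad\text{whenever }I(t)\le I_0.$$
On the other hand, the hypothesis gives $\mathbb Ep(\xi_{\theta r})-\frac12\le r/4+o(1)$, uniformly for $r\le1$.

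Fix $0<t<I_0/3$. If $I(\theta t)>3t$, choose $r<t$ with $I(\theta r)=3t$. Then $3t/8\le t/4+o(1)$, which fails for large $n$. Thus
$$I(\theta t)\le3t\quad\text{for large }n.\tag{20}$$

*Step 3: $\theta/\rho\to\infty$.* We construct a slowly mixing initial state. Let $\varphi(x,y)$ be the kernel of the orthogonal projection onto the $1/\rho$-eigenspace of $I-q$. By transitivity it is constant on the diagonal; rescale it so that $\varphi(x,x)=1$.

Let $\zeta$ be a centred Gaussian field with covariance $\varphi$, and take $\xi_0(x)=\mathbf 1_{\zeta(x)>0}$. The probability that $\xi_0(x)\ne\xi_0(y)$ is a constant multiple of $\arccos\varphi(x,y)$. So it lies between $c(1-\varphi(x,y))$ and $C\sqrt{1-\varphi(x,y)}$, with $c>0$.

Since $\sum_y\varphi(x,y)=0$, the lower bound gives $\mathbb E[p(\xi_0)(1-p(\xi_0))]\ge c/2$. The hypothesis then implies
$$\mathbb E[p(\xi_{\theta t})-p(\xi_0)]\ge c't-o(1),\qquad c'>0.\tag{21}$$

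The process $1-\varphi(B^0_r,B^1_r)$ has initial mean $1/\rho$. Its drift is $2\varphi/\rho\le2/\rho$ before coalescence, and zero afterwards. Duality and Cauchy–Schwarz therefore give
$$\mathbb E^0\mathcal E(\xi_r)\le C\sqrt{\kappa_1(r)}\,\sqrt{(1+2I(r)/w)/\rho}.$$
By (19), Cauchy–Schwarz in $r$, and (20), for large $n$,
$$\mathbb E[p(\xi_{\theta t})-p(\xi_0)]\le C\sqrt{\theta t/\rho}\,\sqrt{I(\theta t)(w+2I(\theta t))}\le Ct\sqrt{\theta t/\rho}.$$
Comparison with (21) gives $\liminf\theta/\rho\ge c''/t$, with $c''>0$. As $t$ can be arbitrarily small, $\theta/\rho\to\infty$.

*Step 4: conclusion.* Step 3 and (20) imply $I(\rho)\to0$. By (17), $I(\rho)=\frac w2(N\delta(\rho)-1)$. Hence $wN\delta(\rho)\to0$. It remains to show that $\delta(\rho)\ge\rho/(3\gamma)$.

Let $0=\lambda_1<\lambda_2\le\dots\le\lambda_N$ be the eigenvalues of $I-q$, and let $\tau$ be the stationary meeting time. Two independent stationary walks coincide at time $t$ with probability $1/N$. Two independent walks from the same site coincide with probability $N^{-1}\sum_le^{-2\lambda_lt}$. The strong Markov property at $\tau$ gives
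$$\mathbb Ee^{-s\tau}=\Big(1+s\sum_{l\ge2}\frac1{s+2\lambda_l}\Big)^{-1}.$$
Thus $\gamma=\sum_{l\ge2}(2\lambda_l)^{-1}\ge\rho/2$. By concavity of $\delta$ and Jensen's inequality,
$$\delta(\rho)\ge\int_0^\infty e^{-s}\delta(\rho s)\,ds=\mathbb Ee^{-\tau/\rho}\ge\frac1{1+\gamma/\rho}\ge\frac\rho{3\gamma}.\qquad∎$$

## 7. Proof of Theorem 4

The error tends to zero by (2). For fixed large $r$, Lemma 2 gives
$$\mathbb P(\mathcal P_{2r}\ne\mathcal P_{2u})\le6e^{-2r/\rho}+o(1).$$
By local convergence, the law of $\mathcal P_{2r}$ converges to its counterpart on the tree. Letting $r\to\infty$, each $\kappa$ converges to the corresponding probability of never coalescing on the tree.

Put $\lambda=1/(k-1)$. On the tree, the distance between two walks is a biased random walk, so walks at distance $m$ meet with probability $\lambda^m$. Thus $\kappa_1\to(k-2)/(k-1)$. Now (6), with $\alpha=1/k$, gives the stated limit of $\Gamma$.

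To bound $c_k$, consider three coalescing walks on the tree. Let $\ell_t$ be the number of edges in the subtree they span. We claim that $\lambda^{\ell_t}$ is a supermartingale. Before full coalescence there are two kinds of jump.

- A particle at a leaf of the subtree changes $\ell$ by $-1$ with probability $1/k$, and by $+1$ otherwise. This preserves the mean of $\lambda^\ell$.
- A particle strictly between the other two leaves $\ell$ unchanged with probability $2/k$, and increases it by one otherwise. This strictly lowers the mean, since $k\ge3$.

After full coalescence, $\lambda^{\ell_t}=1$. This proves the claim.

Start from three distinct points on a geodesic, with gaps $m,m'\ge1$. The initial drift is strictly negative. So the probability $z$ that all three coalesce satisfies $z<\lambda^{m+m'}$. By inclusion–exclusion, the probability that they remain distinct forever is
$$1-\lambda^m-\lambda^{m'}-\lambda^{m+m'}+2z<(1-\lambda^m)(1-\lambda^{m'}).$$

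We have $U_0\ne U_2$ with probability $(k-1)/k$. On that event, $U_0,U_2,U_3$ are distinct and lie on a geodesic. The gaps are $(1,1)$ with conditional probability $1/k$, and $(2,1)$ otherwise. Therefore
$$c_k<\frac{k-1}k\Big[\frac1k(1-\lambda)^2+\frac{k-1}k(1-\lambda)(1-\lambda^2)\Big]=\frac{(k+1)(k-2)^2}{k^2(k-1)}=c_k^{\rm ON}.$$

The two vector fields differ by $(c_k^{\rm ON}-c_k)R_\Lambda$. On the edge $X_i=x$, $X_j=1-x$ of the simplex,
$$R_\Lambda(X)_i=\Lambda_{ij}\,x(1-x)(1-2x).$$
So the fields agree if and only if $\Lambda=0$. ∎

In general a change of time unit cannot remove the discrepancy. For two strategies the true limit is
$$\dot x=x(1-x)\Big[\frac{k-2}{k-1}\Pi^{1/k}_{10}+c_k\Lambda_{10}(1-2x)\Big].$$
If $\Pi^{1/k}_{10}\ne0$, an interior equilibrium of the Ohtsuki–Nowak equation is never an equilibrium of this equation.
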